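\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}

\begin{document}

\begin{frontmatter}

\title{Memory and optimal filtering of the exclusion process\\ seen through a window}
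\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The record of the stationary symmetric exclusion process on $\ZZ$, observed for a time $T$ in a fixed finite window, is studied by lifting it to a system of labelled particles, in which two labels can be switched without the observer noticing. We show that the mutual information between the past and the future of the record is of exact order $\log T$. Equivalently, the conditional mutual information at lag $n$ decays as $n^{-2}$ on average, which is the power law recently found in simulations by Iadecola. We also prove that the optimal nonlinear filter for the density fluctuation field, given the exact record of one site, is asymptotically the linear filter of fluctuating hydrodynamics. It follows that, for any finite window, the Fisher information about the density $\rho$ is asymptotic to $\kappa\sqrt{T}/(\rho(1-\rho))$ with $\kappa=2\sqrt2\,\Gamma(3/4)^2/\pi$, and that a weighted time average is asymptotically minimax among all estimators. The observations are not assumed to be weak or noisy.
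\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:1}

A large system of particles is often accessible only through a small detector, which registers whether particles are present but cannot tell them apart. How much such a detector can learn is a basic question in the physics of chemical sensing, where it goes back to Berg and Purcell \cite{BP}. More recently it has become central to the theory of monitored many-body dynamics \cite{BAPGV,GMV}. The difficulty comes from the conservation of particles, which gives the detector's record a long memory.

The standard test case is the symmetric simple exclusion process $\eta_t\in\{0,1\}^{\ZZ}$, in equilibrium at density $\rho\in(0,1)$. Let $W\subset\ZZ$ be a finite interval (the \emph{window}), and let $Y_t$ be the restriction of $\eta_t$ to $W$ (the \emph{record}). The \emph{linear} statistics of this system are well understood. Density fluctuations converge to the Gaussian field of fluctuating hydrodynamics \cite{KL}, and the occupation time of a site converges to a fractional Brownian motion of index $3/4$ \cite{Ki,Se,GJ}.

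Limit theorems of this kind do not bound what an optimal observer can learn. Conditional expectations are not continuous under weak convergence (see \cite{Go}), and the microscopic detail discarded in the limit may well be informative. For instance, Endres and Wingreen \cite{EW} found that for a single receptor, maximum likelihood halves the variance of the Berg--Purcell time average. Optimal linear averaging is discussed in \cite{GtW}, and sensing in one dimension in \cite{TB}. The theories of monitored hydrodynamics in \cite{GMV,CRD} describe the conditioned system by continuum equations, at a physical level of rigour.

The memory of the record was examined numerically by Iadecola \cite{Ia}, for a single site of a discrete-time exclusion process. He considered the conditional mutual information
\begin{equation}\label{eq:in}
i_n:=I(Y_0;Y_n\mid Y_1,\dots,Y_{n-1}),
\end{equation}
found a decay consistent with $n^{-2}$ in large systems, and posed the problem of establishing a power law. Such a decay amounts to logarithmic growth of the \emph{predictive information} \cite{BNT}, that is, of the mutual information between a past and a future of length $T$. Counting the particles that enter the window only gives the bound $O(\sqrt{T})$, and we are not aware of a better one in the literature.

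The purpose of this paper is to answer these questions for the continuous-time process on $\ZZ$. We show that the predictive information lies between two positive multiples of $\log T$, so that
\[
c\log T\le \sum_{n\le T} n\,i_n\le C\log T
\]
(Section~\ref{sec:3.3}). Next, we prove that the conditional expectation of the fluctuation field, given the exact record of one site, is asymptotically equal to the linear predictor of the Gaussian theory (Section~\ref{sec:4.3}). From this we obtain the sharp asymptotics of the Fisher information about $\rho$, for any finite window, and conclude that nonlinear processing of the record cannot beat the best time average (Section~\ref{sec:4.4}). The law $n^{-2}$ is obtained only in the averaged form displayed above; pointwise asymptotics of $i_n$ remain open.

Our method is to regard the record as a projection of Harris's stirring process \cite{Ha}, in which labels move independently of the colours they carry. If two labels meet before either has been seen, their futures can be exchanged, and this changes neither the law of the stirring nor the pattern of visits to the window. Consequently, the information that the record carries about one colour is at most the mean reciprocal of the number of such meetings (Section~\ref{sec:2}). The idea of extracting randomness from the outcomes of meetings was used by Morris \cite{Mo1,Mo2} to bound mixing times. For the filtering problem, we split the correlation between the field and an \emph{arbitrary} function of the record into two response functions. The same switching argument shows that, away from the window, they approximately solve a backward and a forward heat equation.

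\section{The record as a projection of labelled particles}\label{sec:2}

We first recall the stirring construction (Section~\ref{sec:2.1}). In Section~\ref{sec:2.2} we prove the switching inequality on which all our upper bounds rest. Standard facts about random walks are collected in the Appendix. The letters $c,C$ denote positive constants, which may depend on $\rho$, on the window, and on fixed test functions.

\subsection{The stirring process}\label{sec:2.1}

Attach to each edge of $\ZZ$ a Poisson process of \emph{rings} of rate $2$ on the time axis $\RR$, and to each ring a fair \emph{coin}. All these are independent, and their collection is denoted by $\omega$. Every site carries a \emph{label}, and the two labels on an edge change places when the edge rings and the coin shows heads. Write $X^{t,x}_s$ for the position at time $s$ of the label found at $x$ at time $t$, and put $X^x:=X^{0,x}$. When the reference time is clear, we name labels by their positions at that time. In either direction of time, a label moves as the random walk $Z$ that jumps to each neighbour at rate $1$. Its semigroup is $P_t$ and its kernel is $p_t$.

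Give the labels independent Bernoulli$(\rho)$ \emph{colours}, independent of $\omega$, and let $\eta_t(x)$ be the colour found at $x$ at time $t$. Then $(\eta_t)$ is the stationary exclusion process. For each fixed $t$, the variables $\eta_t(x)$ are i.i.d.\ and independent of $\omega$. With $\bar\eta:=\eta-\rho$ and $\chi:=\rho(1-\rho)$, we have
\begin{equation}\label{eq:cov}
\EE\,\bar\eta_s(x)\,\bar\eta_t(y)=\chi\,p_{|t-s|}(x-y).
\end{equation}

Throughout, $W=\{-R,\dots,R\}$ with a fixed integer $R\ge0$. A label \emph{visits} when it is in $W$, and $\tau_x\ge0$ is the time of the first visit of $X^x$. Two labels \emph{meet} when the edge joining their positions rings. They cannot change their order without meeting. Moreover,
\begin{equation}\label{eq:cross}
\#\{y>x:\ X^y_s<X^x_s\}\ge X^x_s-x .
\end{equation}
Indeed, the left-hand side minus $\#\{y<x: X^y_s>X^x_s\}$ starts from $0$ and has the same jumps as $X^x$.

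Given two labels, let $\sigma$ be the time of their first meeting after the reference time, and reverse the coin of that ring. The ring is identified without looking at its coin, so this \emph{switch} is a measure-preserving involution of $\omega$. It exchanges the trajectories of the two labels from time $\sigma$ on, and leaves all other trajectories unchanged. The same construction applies backwards in time.

\subsection{The switching inequality}\label{sec:2.2}

\begin{lemma}\label{lm:switch}
Let $\calS$ be a $\sigma$-algebra, $U$ a countable set and $x\in U$. Let $E_{k,y}$ \textup{(}$y\in U$, $k$ in a countable set\textup{)} be events that are disjoint in $y$ for each $k$, and disjoint in $k$ for $y=x$. Suppose that events $A_y$, $y\in U\setminus\{x\}$, satisfy
\begin{equation}\label{eq:sym}
\PP(E_{k,x}\cap A_y\mid\calS)=\PP(E_{k,y}\cap A_y\mid\calS)\quad\text{for all }k.
\end{equation}
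Put $M:=1+\sum_{y\ne x}\one_{A_y}$ and $E:=\bigcup_kE_{k,x}$. Then
\[
\EE\sum_k\PP(E_{k,x}\mid\calS)^2\le\EE\,[\one_E/M].
\]
\end{lemma}

\begin{proof}
By (\ref{eq:sym}), $\EE[M\one_{E_{k,x}}\mid\calS]\le\sum_{y\in U}\PP(E_{k,y}\mid\calS)\le1$. The Cauchy--Schwarz inequality then gives $\PP(E_{k,x}\mid\calS)^2\le\EE[\one_{E_{k,x}}/M\mid\calS]$, and it remains to sum over $k$.
\end{proof}

For $x\in U\subset\ZZ\setminus W$, define
\[
M_U(x):=1+\#\{y\in U\setminus\{x\}:\ x\text{ and }y\text{ meet in }(0,\tau_x\wedge\tau_y)\}.
\]

\begin{proposition}\label{pr:one}
Let the initial colours be i.i.d.\ Bernoulli$(\rho)$ on $U$, and deterministic outside $U$. Then, for $T<\infty$,
\[
\EE\Bigl(\EE\bigl[\bar\eta_0(x)\mid Y_{[0,T]}\bigr]\Bigr)^2\le\chi\,\EE\,\frac{\one\{\tau_x\le T\}}{M_U(x)} .
\]
\end{proposition}

\begin{proof}
Let $\ell_1,\dots,\ell_K$ be the labels from $U$ that visit during $[0,T]$, in the order of their first visits, and let $\zeta_k$ be the colour of $\ell_k$. For each time in $[0,T]$ and each site of $W$, write down the label found there, but enter $\ell_k$ only by its rank $k$. Let $\calS$ be the $\sigma$-algebra generated by this list. The record is a function of the list and of $\zeta=(\zeta_k)$.

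Given $\omega$, the $\zeta_k$ are i.i.d.\ Bernoulli$(\rho)$, and they are independent of the colours of the labels that do not visit. Hence
\[
\EE[\bar\eta_0(x)\mid\calS,\zeta]=\sum_k w_k\,(\zeta_k-\rho),\qquad w_k:=\PP(\ell_k=x\mid\calS).
\]
The second moment of this sum is $\chi\,\EE\sum_kw_k^2$.

Put $E_{k,y}:=\{\ell_k=y\}$, and let $A_y$ be the event that $x$ and $y$ meet in $(0,\tau_x\wedge\tau_y)$. On $A_y$, their first meeting occurs on an edge with both ends outside $W$. The switch of $x$ and $y$ therefore preserves $A_y$. On this event it leaves the list unchanged and exchanges $E_{k,x}$ with $E_{k,y}$. Thus (\ref{eq:sym}) holds, and the claim follows from Lemma~\ref{lm:switch} and Jensen's inequality.
\end{proof}

\section{Logarithmic growth of the predictive information}\label{sec:3}

In Section~\ref{sec:3.1} we bound the information that the record carries about the entire initial configuration. Section~\ref{sec:3.2} gives a matching lower bound, which uses only one site at integer times. The two are combined in Section~\ref{sec:3.3}.

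\subsection{The upper bound}\label{sec:3.1}

\begin{lemma}\label{lm:meet}
Let $x>R$ and $U=\{x,x+1,\dots\}$. Then $\EE[1/M_U(x)]\le C/(x-R)$.
\end{lemma}

\begin{proof}
Write $n:=x-R$ and $M:=M_U(x)$. For $1\le m\le\delta n$, put
\[
s:=\frac{n^2}{\varepsilon\log(n/m)}\ge n,
\]
where the constants $\varepsilon,\delta\in(0,\frac12)$ are chosen below.

Suppose that a label $y>x$ lies to the left of $X^x$ at some time before $\tau_x$. Then it has met $x$, and neither of them had visited before their first meeting, so $y$ is counted in $M$. This has two consequences. By (\ref{eq:cross}), on the event $\{M\le m\}$ the walk $X^x$ stays below $x+m$ until $\tau_x$. Also, on the event $\{\tau_x>s\}$ we have $M>Q:=\#\{y>x: X^y_s\le R\}$.

On $\{M\le m,\ \tau_x\le s\}$, the walk must reach $x-\lceil n/2\rceil$ before $x+m$, and then travel a further distance $\lfloor n/2\rfloor$ within time $s$. By the gambler's ruin formula, the strong Markov property and (\ref{eq:tail}),
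\[
\PP(M\le m,\ \tau_x\le s)\le\frac{2m}{n}\cdot2\re^{-cn^2/s}=4\,(m/n)^{1+c\varepsilon}.
\]
Next, (\ref{eq:tail}) gives $\EE Q=\EE(Z_s-n)^+\ge c\sqrt s\,\re^{-Cn^2/s}$. Fix $\varepsilon$ so that $C\varepsilon\le\frac14$. Then $\EE Q\ge c'\sqrt{nm}$, which is at least $2m$ if $\delta$ is small. By (\ref{eq:chernoff}),
\[
\PP(M\le m,\ \tau_x>s)\le\PP(Q\le m)\le\re^{-c'\sqrt{nm}/8}\le C(m/n)^2 .
\]
Thus $\PP(M\le m)\le C(m/n)^{1+\theta}$ for some $\theta>0$ and all $m\le\delta n$. Substituting this into $\EE[1/M]=\sum_{m\ge1}\PP(M\le m)/(m(m+1))$ proves the lemma.
\end{proof}

\begin{proposition}\label{pr:upper}
For $T\ge2$, we have $I(\eta_0;Y_{[0,T]})\le C\log T$.
\end{proposition}

\begin{proof}
Enumerate the sites in the order of increasing $|x|$, and apply the chain rule. The sites of $W$ contribute at most $(2R+1)\log2$. Let $x>R$; the case $x<-R$ is symmetric. Since the colours are independent, the term corresponding to $x$ can only increase if we condition on all $\eta_0(y)$ with $y<x$.

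The relative entropy of Bernoulli$(q)$ with respect to Bernoulli$(\rho)$ is at most $(q-\rho)^2/\chi$. By Proposition~\ref{pr:one}, Lemma~\ref{lm:meet} and Doob's inequality, the term is therefore bounded by
\[
\EE\,\frac{\one\{\tau_x\le T\}}{M_U(x)}\le\min\Bigl\{\frac Cn,\ \frac{2T}{n^2}\Bigr\},\qquad n=x-R .
\]
The sum of these bounds over $n\ge1$ is $O(\log T)$.
\end{proof}

\subsection{The lower bound}\label{sec:3.2}

For $k\ge1$, put $t_k:=4^k$ and
\[
B_k^\pm:=t_k^{-3/4}\sum_{t_k\le n<2t_k}\bar\eta_{\pm n}(0).
\]
It follows from (\ref{eq:cov}) and (\ref{eq:kernel}) that
\begin{equation}\label{eq:gram}
\EE\,B_k^-B_k^+\ge c,\qquad 0\le\EE\,B_j^+B_k^+\le C\,2^{-|j-k|/2}.
\end{equation}

\begin{lemma}\label{lm:exp}
There is $\lambda_0>0$ such that, for all $K\ge1$, $\alpha\in[-1,1]^K$ and $|\lambda|\le\lambda_0$,
\[
\log\EE\exp\Bigl(\lambda\sum_{k\le K}\alpha_kB_k^+\Bigr)\le C\lambda^2\sum_{k\le K}\alpha_k^2 .
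\]
\end{lemma}

\begin{proof}
Write $V:=\sum_k\alpha_kB_k^+=\sum_nf(n)\,\bar\eta_n(0)$, and put $u_s(x):=\sum_{n>s}f(n)\,p_{n-s}(x)$. The conditional expectation of $V$, given the process up to time $s$, is the martingale
\[
\sum_{n\le s}f(n)\,\bar\eta_n(0)+\sum_xu_s(x)\,\bar\eta_s(x).
\]
It jumps by $\pm(u_s(x+1)-u_s(x))$ when different colours are exchanged across the edge $\{x,x+1\}$. By (\ref{eq:kernel}), its jumps are bounded by $C\sum_kt_k^{-3/4}\log t_k<\infty$. Its predictable quadratic variation has mean $2\chi q$ and is at most $q$, where
\[
q:=\int_0^\infty\sum_x\bigl(u_s(x+1)-u_s(x)\bigr)^2\,\rd s .
\]
In particular, $\Var V=\chi\sum_xu_0(x)^2+2\chi q$.

Apply Hoeffding's lemma to the initial value of the martingale. For the remainder, use the exponential martingale and the bound $\re^y-1-y\le y^2$ for $|y|\le1$. For small $|\lambda|$, this gives
\[
\log\EE\,\re^{\lambda V}\le\frac{\lambda^2}8\sum_xu_0(x)^2+\lambda^2q\le C\lambda^2\Var V .
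\]
Finally, $\Var V\le C\sum_k\alpha_k^2$ by (\ref{eq:gram}).
\end{proof}

\begin{proposition}\label{pr:lower}
For all $K\ge1$, we have $I\bigl((B_k^-)_{k\le K};(B_k^+)_{k\le K}\bigr)\ge cK$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:exp} and reversibility, the fourth moments of $B_k^\pm$ are uniformly bounded. Let $\alpha_k$ be the point of $[-1,1]$ nearest to $B_k^-/H$. Then $\|B_k^--H\alpha_k\|_2\le C/H$. By (\ref{eq:gram}), we can fix $H$ so that $\EE\,\alpha_kB_k^+\ge c_1>0$ for all $k$.

Now apply the Donsker--Varadhan inequality with the test function $\lambda\sum_k\alpha_kB_k^+$. Under the product of the two marginal laws, its exponential moment is estimated by conditioning on $\alpha$ and using Lemma~\ref{lm:exp}. The mutual information is thus at least $\lambda c_1K-C\lambda^2K$, and it remains to take $\lambda>0$ small.
\end{proof}

\subsection{Decay of the conditional mutual information}\label{sec:3.3}

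We have arrived at the first main result.

\begin{theorem}\label{th:memory}
For every $\rho\in(0,1)$ and $R\ge0$, there are constants $c,C>0$ such that, for all large integers $T$,
\[
c\log T\le I(Y_{-T+1},\dots,Y_0\,;\,Y_1,\dots,Y_T)\le I(Y_{[-T,0]};Y_{[0,T]})\le C\log T .
\]
\end{theorem}

\begin{proof}
The first inequality follows from Proposition~\ref{pr:lower} with the largest $K$ such that $2t_K\le T$. The second is the data processing inequality. The third follows from Proposition~\ref{pr:upper}, because the past and the future are conditionally independent given $\eta_0$.
\end{proof}

\begin{corollary}\label{cor:cmi}
The conditional mutual information \textup{(\ref{eq:in})} satisfies
\[
c\log T\le\sum_{n\le T}n\,i_n\le C\log T
\]
for all large $T$. In particular, $\limsup_n n^2i_n>0$ and $\liminf_n n^2i_n<\infty$.
\end{corollary}

\begin{proof}
By the chain rule and stationarity, the first mutual information in Theorem~\ref{th:memory} equals $\sum_{n<2T}\min\{n,2T-n\}\,i_n$. This lies between $\sum_{n\le T}n\,i_n$ and $\sum_{n\le2T}n\,i_n$.
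\end{proof}

\begin{remark}
For a Gaussian fractional ARIMA sequence with covariance of order $n^{-1/2}$, the partial autocorrelation is asymptotic to $1/(4n)$ in absolute value \cite{In}, so that $i_n\sim1/(32n^2)$. We do not know whether the same constant appears for one site of the exclusion process.
\end{remark}

\section{The optimal filter and estimation of the density}\label{sec:4}

From now on, $T=N^2$ with $N\to\infty$, and $Y$ stands for $Y_{[0,T]}$. In Section~\ref{sec:4.1} we describe the linear statistics that are invisible in the Gaussian limit. In Section~\ref{sec:4.2} we show that they are also invisible to the exact record. The filtering and estimation theorems are deduced in Sections \ref{sec:4.3} and~\ref{sec:4.4}.

\subsection{The Gaussian problem}\label{sec:4.1}

For $t\in[0,1]$, a Schwartz function $g$ on $\RR$, and $h\in L^2(0,1)$, put
\[
\xi^N_t(g):=N^{-1/2}\sum_xg(x/N)\,\bar\eta_{tT}(x),\qquad
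L^N(h):=N^{1/2}\int_0^1h(t)\,\bar\eta_{tT}(0)\,\rd t .
\]
Consider the space $L^2(\RR^2,\mathfrak m)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, where
\[
\mathfrak m(\rd\nu\,\rd k):=\frac{2k^2}{\nu^2+k^4}\,\frac{\rd\nu\,\rd k}{(2\pi)^2}.
\]
Let $\xi_t(g)$ and $L(h)$ be the space-time Fourier transforms of $\delta_t\otimes g$ and $h\otimes\delta_0$, respectively. Writing $\Delta:=\partial_x^2$ and $\langle f,g\rangle:=\int fg\,\rd x$, we have
\begin{equation}\label{eq:ip}
(\xi_s(f),\xi_t(g))=\langle f,\re^{|t-s|\Delta}g\rangle,\qquad
\|L(h)\|^2=\int_0^1\!\!\int_0^1\frac{h(s)\,h(t)}{\sqrt{4\pi|t-s|}}\,\rd s\,\rd t .
\end{equation}
By (\ref{eq:cov}), (\ref{eq:kernel}) and the local limit theorem, the covariances of the variables $\xi^N_t(g)$ and $L^N(h)$, and of time integrals of the former, converge to $\chi$ times the corresponding inner products.

Let $\calH$ be the closed real span of the $\xi_t(g)$ with $t\in[0,1]$ and $g$ even. It contains the closure $\calL$ of the set of all $L(h)$. Let $\Pi$ be the orthogonal projection onto $\calL$. Thus $\Pi\xi_t(g)$ is the best predictor of the limiting Gaussian field from its values at the origin.

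For $v\in\calV:=C_c^\infty(\RR\times(\RR\setminus\{0\}))$, write $v_t:=v(t,\cdot)$ and define
\begin{equation}\label{eq:G}
G(v):=\int_0^1\xi_t\bigl((\partial_t^2-\Delta^2)v_t\bigr)\,\rd t
+\xi_0\bigl((\partial_t+\Delta)v_0\bigr)-\xi_1\bigl((\partial_t-\Delta)v_1\bigr).
\end{equation}
Let $G^N(v)$ be given by the same formula with $\xi^N$ in place of $\xi$.

\begin{lemma}\label{lm:dense}
The elements $G(v)$, with $v\in\calV$ even in $x$, form a dense subspace of the orthogonal complement of $\calL$ in $\calH$.
\end{lemma}

\begin{proof}
Fix $s\in[0,1]$ and $g$. By (\ref{eq:ip}), the integrand in $(G(v),\xi_s(g))$ is the $t$-derivative of $\langle(\partial_t+\Delta)v_t,\re^{(s-t)\Delta}g\rangle$ for $t<s$, and of $\langle(\partial_t-\Delta)v_t,\re^{(t-s)\Delta}g\rangle$ for $t>s$. Hence
\begin{equation}\label{eq:Gxi}
(G(v),\xi_s(g))=2\langle\Delta v_s,g\rangle .
\end{equation}
Since $v$ vanishes near $x=0$, it follows that $G(v)\perp\calL$.

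Now let $f\in\calH$ be orthogonal to $G(v)$ for all even $v$, and hence for all $v\in\calV$. Let $f^\circ$ be the tempered distribution with Fourier transform $-k^2f(\nu,k)$. The map $f\mapsto f^\circ$ is continuous, and it sends $\xi_s(g)$ to $\delta_s\otimes\Delta g$. Therefore $f^\circ$ is supported in $[0,1]\times\RR$, and by (\ref{eq:Gxi}) it vanishes on $\calV$. So $f^\circ$ is supported in $[0,1]\times\{0\}$.

Such a distribution is a finite sum $\sum_j\mu_j\otimes\delta_0^{(j)}$, where the $\mu_j$ are distributions supported in $[0,1]$. Thus $k^2f(\nu,k)$ is a polynomial in $k$. For almost all $\nu$, we have
\[
\int|k^2f(\nu,k)|^2\,\frac{\rd k}{k^2(\nu^2+k^4)}<\infty .
\]
This excludes the constant term and all terms of degree at least $3$. The linear term vanishes because $f$ is even in $k$. Hence $f=\hat\mu(\nu)$, where $\mu$ is supported in $[0,1]$ and $\int|\hat\mu|^2|\nu|^{-1/2}\,\rd\nu<\infty$. Contracting $\mu$ towards $t=\frac12$ and mollifying, we approximate it in this norm by functions in $C_c^\infty(0,1)$. Therefore $f\in\calL$.
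\end{proof}

\subsection{Response functions}\label{sec:4.2}

Let $F$ be a measurable function of the record with $|F|\le1$. All estimates in this subsection are uniform in $F$.

For $t\in[0,T]$, $x\notin W$ and $i,j\in\{0,1\}$, let $F_{ij}^{t,x}$ be the value of $F$ obtained when the label found at $(t,x)$ is given colour $i$ before time $t$ and colour $j$ from time $t$ on. Define the \emph{response functions}
\[
a(t,x):=\chi\,\EE\bigl(F_{01}^{t,x}-F_{00}^{t,x}\bigr),\qquad
b(t,x):=\chi\,\EE\bigl(F_{11}^{t,x}-F_{01}^{t,x}\bigr).
\]
The variables $F_{ij}^{t,x}$ are independent of $\eta_t(x)$. Therefore
\begin{equation}\label{eq:ab}
\EE\,F\bar\eta_t(x)=a(t,x)+b(t,x),\qquad a(T,x)=b(0,x)=0,
\end{equation}
and $a(t,x)=\rho\,\EE D(t,x)$, where
\[
D(t,x):=(1-\eta_t(x))\bigl(F_{01}^{t,x}-F_{00}^{t,x}\bigr).
\]
The next two lemmas are stated for sites to the right of the window. Their mirror images hold on the left.

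\begin{lemma}\label{lm:mono}
Fix $\delta>0$, and let $t\in[0,T]$ and $z\ge\delta N$. Let $U$ be the set of sites in $(R,z)$ whose labels at time $t$ have not visited during $[0,t]$. Let $\calF$ be generated by $\omega$ on $[0,t]$ and by the colours $\eta_t(y)$, $y\notin U$. Then, for large $N$,
\[
\bigl\|\EE[D(t,z)\mid\calF]\bigr\|_2\le CN^{-1/2}.
\]
In particular, $|a(t,z)|\le CN^{-1/2}$.
\end{lemma}

\begin{proof}
Given $\calF$, the record up to time $t$ is fixed, the colours on $U$ are i.i.d.\ Bernoulli$(\rho)$, and the stirring after time $t$ is independent of them. Let $\beta$ be a further independent Bernoulli$(\rho)$ variable. Then
\[
\EE[D(t,z)\mid\calF]=(1-\eta_t(z))\,\chi^{-1}\,\EE\bigl[(\beta-\rho)\,F^{t,z}_{0\beta}\bigm|\calF\bigr].
\]
On the event $\{\eta_t(z)=0\}$, and given $\calF$, the variable $F^{t,z}_{0\beta}$ is a function, bounded by $1$, of the record of a process started at time $t$. This process has i.i.d.\ colours on $U\cup\{z\}$ and deterministic colours elsewhere, so Proposition~\ref{pr:one} applies to it.

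Let $V$ be the number of sites $y\in[\delta N/2,\delta N)$ whose labels at time $t$ do not visit during $[0,T]$. These sites belong to $U$. If the label $z$ visits during $[t,T]$, it must first pass all these $V$ labels. Proposition~\ref{pr:one} thus gives
\[
\EE[D(t,z)\mid\calF]^2\le\chi^{-1}\,\EE\bigl[(1+V)^{-1}\bigm|\calF\bigr].
\]
By the invariance principle, $\EE V\ge cN$. The stirrings before and after time $t$ are independent, and Lemma~\ref{lm:neg} applies to each of them. Hence the events counted by $V$ are pairwise negatively correlated, and $\Var V\le\EE V$. Chebyshev's inequality now yields $\EE(1+V)^{-1}\le6/\EE V\le C/N$.
\end{proof}

Fix $t$, $z$ and $r\ge1$. Call a label \emph{passive} if, at time $t$, it lies in $[z,\infty)$ and has colour $0$. Call a ring \emph{hidden} if it occurs in $(t-r,t)$ and both labels on its edge are passive. Let $\calG$ be generated by $\eta_t$, all the rings, and the coins of the rings that are not hidden.

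Going backwards from time $t$, the set of sites occupied by passive labels evolves without reference to the hidden coins. Consequently, given $\calG$, the hidden coins are independent and fair. Moreover, the whole process $\eta$ is $\calG$-measurable.

\begin{lemma}\label{lm:walk}
Let $f:\ZZ\to\RR$ be bounded, with $|f(x+1)-f(x)|\le\gamma$ for all $x$. On the event $\{\eta_t(z)=0\}$, the variable $\Phi:=\EE[f(X^{t,z}_{t-r})\mid\calG]$ depends only on $\omega$ in $(t-r,t)$ and on $\eta_t$ in $[z,\infty)$. Furthermore,
\[
\EE\bigl[(\Phi-P_rf(z))^2\bigm|\eta_t(z)=0\bigr]\le C\gamma^2r^{2/3}.
\]
\end{lemma}

\begin{proof}
The first assertion is clear from the construction. To prove the second, condition on $\eta_t(z)=0$. Let $\calG_s$ be generated by $\eta_t$ and by the rings and non-hidden coins in $[t-s,t)$, and put $w_s(x):=\PP(X^{t,z}_{t-s}=x\mid\calG_s)$. Then
\[
m_s:=\sum_xw_s(x)\,P_{r-s}f(x),\qquad0\le s\le r,
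\]
is a bounded martingale of finite variation, with $m_0=P_rf(z)$ and $m_r=\Phi$.

At a ring of the edge $\{x,x+1\}$, the two values of $w$ on this edge are averaged, exchanged or left unchanged. So $m$ jumps by at most $\gamma\,|w_{s-}(x)-w_{s-}(x+1)|$. Summing the squared jumps, we obtain
\begin{equation}\label{eq:qv}
\EE(m_r-m_0)^2\le4\gamma^2\int_0^r\EE\sum_xw_s(x)^2\,\rd s .
\end{equation}

Given $\eta_t$, apply Lemma~\ref{lm:switch} with $\calS=\calG_s$, with $U$ the set of passive labels, and with distinguished label $z$. Take $E_{k,y}:=\{X^{t,y}_{t-s}=k\}$, and let $A_y$ be the event that $y$ and $z$ meet in $[t-s,t)$. The backward switch of $y$ and $z$ reverses a hidden coin, so (\ref{eq:sym}) holds.

By (\ref{eq:cross}), the label $z$ meets at least $H_s:=\max_{0\le s'\le s}X^{t,z}_{t-s'}-z$ labels from $(z,\infty)$. Each of these is passive with probability $1-\rho$, independently of the others and of $\omega$. Since $\EE(1+\mathrm{Bin}(n,q))^{-1}\le1/(q(n+1))$, we get
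\[
\EE\sum_xw_s(x)^2\le C\,\EE(1+H_s)^{-1}.
\]
By the reflection principle and (\ref{eq:kernel}), $\PP(H_s=j)\le C(1+s)^{-1/2}$ for all $j$. Hence the right-hand side is at most $C(1+s)^{-1/2}\log(2+s)\le C(1+s)^{-1/3}$. It remains to substitute this into (\ref{eq:qv}).
\end{proof}

We can now derive the heat equations. Put $n:=\lceil N^{1/4}\rceil$ and $s_i:=i/n$. For $g\in C_c^\infty(\RR\setminus\{0\})$ and large $N$, write
\[
a_s(g):=N^{-1/2}\sum_xg(x/N)\,a(sT,x),
\]
and define $b_s(g)$ in the same way.

\begin{proposition}\label{pr:heat}
For every $u\in\calV$,
\begin{align}
\frac1n\sum_{i=1}^{n-1}a_{s_i}\bigl((\partial_t-\Delta)u_{s_i}\bigr)+a_0(u_0)&=O(N^{-1/12}),\label{eq:heat-a}\\
\frac1n\sum_{i=1}^{n-1}b_{s_i}\bigl((\partial_t+\Delta)u_{s_i}\bigr)-b_1(u_1)&=O(N^{-1/12}).\label{eq:heat-b}
\end{align}
\end{proposition}

\begin{proof}
Choose $\delta>0$ so that $u$ is supported in $\{2\delta\le|x|\le1/(2\delta)\}$, and put $\Lambda:=\{z\in\ZZ:\delta N\le|z|\le N/\delta\}$. Fix $i\in\{1,\dots,n\}$, and let
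\[
t:=s_iT,\qquad r:=T/n,\qquad f(x):=u(s_{i-1},x/N).
\]
Suppose that a label moves from $y$ at time $t-r$ to $z$ at time $t$ without visiting. Then $D(t-r,y)=D(t,z)$. By (\ref{eq:tail}), a label that starts in the support of $f$ leaves $\Lambda$ within time $r$ with probability $O(\exp(-cN^{1/4}))$. Therefore
\begin{equation}\label{eq:step}
\sum_yf(y)\,\EE D(t-r,y)=\sum_{z\in\Lambda}\EE\bigl[f(X^{t,z}_{t-r})\,D(t,z)\bigr]+O(N^{-1}).
\end{equation}

Consider a term with $z>0$; negative $z$ are treated symmetrically. The variable $D(t,z)$ is $\calG$-measurable and vanishes unless $\eta_t(z)=0$. We may thus replace $f(X^{t,z}_{t-r})$ by the variable $\Phi$ of Lemma~\ref{lm:walk}. Since $\Phi$ does not involve the colours to the left of $z$, it is measurable with respect to the $\sigma$-algebra $\calF$ of Lemma~\ref{lm:mono}. So we may also replace $D(t,z)$ by $\EE[D(t,z)\mid\calF]$. Here $\gamma=O(N^{-1})$ and $r\le N^2$. The two lemmas and the Cauchy--Schwarz inequality give
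\[
\EE\bigl[f(X^{t,z}_{t-r})\,D(t,z)\bigr]=P_rf(z)\,\EE D(t,z)+O(N^{-1/3}\cdot N^{-1/2}).
\]
By Taylor's formula, uniformly in $z$,
\[
P_rf(z)=u(s_i,z/N)-n^{-1}(\partial_t-\Delta)u(s_i,z/N)+O(n^{-2}).
\]
Multiply (\ref{eq:step}) by $\rho N^{-1/2}$, and use the bounds $|\Lambda|=O(N)$ and $|a|\le CN^{-1/2}$ on $\Lambda$. This yields
\[
a_{s_{i-1}}(u_{s_{i-1}})=a_{s_i}(u_{s_i})-n^{-1}a_{s_i}\bigl((\partial_t-\Delta)u_{s_i}\bigr)+O(n^{-2}+N^{-1/3}).
\]
Summing over $i$ and recalling that $a_1=0$, we obtain (\ref{eq:heat-a}).

Finally, $(1-\eta_{T-t})$ is an exclusion process of density $1-\rho$, and $F$ is a function of its record. Passing to this process leaves $F_{01}$ unchanged and turns $F_{00}$ into $F_{11}$. Its first response function at $(T-t,x)$ is therefore $-b(t,x)$. Applying (\ref{eq:heat-a}) to this process, with the test function $u(1-t,x)$, gives (\ref{eq:heat-b}).
\end{proof}

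\begin{corollary}\label{cor:invisible}
For every $v\in\calV$, we have $\|\EE[G^N(v)\mid Y]\|_2\to0$ as $N\to\infty$.
\end{corollary}

\begin{proof}
Add (\ref{eq:heat-a}) with $u=(\partial_t+\Delta)v$ to (\ref{eq:heat-b}) with $u=(\partial_t-\Delta)v$. By (\ref{eq:ab}), the left-hand side of the result is $\EE[FG^N(v)]$, except that the integral in (\ref{eq:G}) is replaced by a Riemann sum. This replacement costs $o(1)$. Indeed, for smooth compactly supported $g(t,x)$, formula (\ref{eq:cov}) gives $\|\xi^N_t(g_t)-\xi^N_s(g_s)\|_2\le C|t-s|^{1/2}$.

Taking the supremum over $F$, we see that $\EE[G^N(v)\mid Y]\to0$ in $L^1$. Each $\xi^N_t(g_t)$ is a normalized sum of independent bounded variables, so $G^N(v)$ is bounded in $L^4$. Convergence in $L^2$ follows by interpolation.
\end{proof}

\subsection{Asymptotic linearity of the optimal filter}\label{sec:4.3}

The following theorem is our second main result. It covers both filtering ($t=1$) and smoothing ($t<1$).

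\begin{theorem}\label{th:filter}
Let $t\in[0,1]$, and let $g$ be a Schwartz function. Suppose that $R=0$, or that $R$ is arbitrary and $g$ is even. Then, for every $h\in L^2(0,1)$,
\begin{equation}\label{eq:filter}
\lim_{N\to\infty}\EE\Bigl(\EE[\xi^N_t(g)\mid Y]-L^N(h)\Bigr)^2=\chi\,\|\Pi\xi_t(g)-L(h)\|^2 .
\end{equation}
In particular, the minimal mean square error over all functions of the record satisfies
\[
\lim_{N\to\infty}\EE\Var\bigl(\xi^N_t(g)\mid Y\bigr)=\chi\,\|\xi_t(g)-\Pi\xi_t(g)\|^2,
\]
and linear statistics $L^N(h)$ come arbitrarily close to this limit.
\end{theorem}

\begin{proof}
If $R=0$, the reflection $x\mapsto-x$ preserves both the record and the law of the process. The odd part of $g$ then contributes neither to $\EE[\xi^N_t(g)\mid Y]$ nor to $\Pi\xi_t(g)$. We may thus assume that $g$ is even.

Let $\varepsilon>0$. By Lemma~\ref{lm:dense}, there are $h'\in L^2(0,1)$ and $v\in\calV$ such that
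\[
\|\Pi\xi_t(g)-L(h')\|<\varepsilon,\qquad\|\xi_t(g)-L(h')-G(v)\|<2\varepsilon .
\]
Since covariances converge, $\|\xi^N_t(g)-L^N(h')-G^N(v)\|_2<2\varepsilon$ for large $N$. Take the conditional expectation given $Y$. The variable $L^N(h')$ is a function of $Y$, so Corollary~\ref{cor:invisible} gives
\[
\limsup_{N\to\infty}\bigl\|\EE[\xi^N_t(g)\mid Y]-L^N(h')\bigr\|_2\le2\varepsilon .
\]
Also $\|L^N(h'-h)\|_2\to\sqrt\chi\,\|L(h')-L(h)\|$. Letting $\varepsilon\to0$ proves (\ref{eq:filter}). The remaining assertions follow by taking $h=0$, and by choosing $L(h)$ close to $\Pi\xi_t(g)$.
\end{proof}

\begin{remark}
If $R\ge1$, the record also contains the current across an edge of the window. This is an odd observable, which is why $g$ is assumed to be even in that case.
\end{remark}

\subsection{The Fisher information}\label{sec:4.4}

Let $K_T$ be the number of labels that visit during $[0,T]$, so that $\EE K_T=O(\sqrt T)$. Consider the experiment in which $\omega$ and the colours of these labels are observed. Given $\omega$, it consists of $K_T$ Bernoulli trials. It is differentiable in quadratic mean, with score $S_T/\chi$, where
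\[
S_T:=\sum_x\one\{\tau_x\le T\}\,\bar\eta_0(x).
\]
Differentiability in quadratic mean is inherited by any statistic, and the new score is the conditional expectation of the old one \cite{LY}. The Fisher information of the record about $\rho$ is therefore
\begin{equation}\label{eq:J}
J_T(\rho)=\chi^{-2}\,\EE\bigl(\EE[S_T\mid Y]\bigr)^2\le\chi^{-1}\,\EE K_T .
\end{equation}

Put $h_*(t):=(t(1-t))^{-1/4}$. This is the weight used to estimate the drift of a fractional Brownian motion of index $3/4$, and it satisfies (see \cite{NVV})
\begin{equation}\label{eq:pot}
\int_0^1|t-s|^{-1/2}\,h_*(s)\,\rd s=\pi\sqrt2,\qquad0<t<1 .
\end{equation}
Set
\[
\kappa:=\sqrt{\frac2\pi}\int_0^1h_*(t)\,\rd t=\frac{2\sqrt2}{\pi}\,\Gamma(3/4)^2=1.3519\ldots
\]

\begin{theorem}\label{th:fisher}
Let $\rho\in(0,1)$ and $R\ge0$.

\textup{(a)} As $T\to\infty$, we have $J_T(\rho)\sim\kappa\sqrt T/\chi$.

\textup{(b)} The estimator $\hat\rho_T:=\int_0^1h_*(t)\,\eta_{tT}(0)\,\rd t\big/\int_0^1h_*(t)\,\rd t$ is unbiased, and $\sqrt T\,\Var\hat\rho_T\to\chi/\kappa$.

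\textup{(c)} For arbitrary estimators $\tilde\rho_T$ based on $Y_{[0,T]}$,
\[
\lim_{\varepsilon\to0}\,\liminf_{T\to\infty}\,\sup_{|\rho'-\rho|<\varepsilon}\sqrt T\;\EE_{\rho'}(\tilde\rho_T-\rho')^2\ge\chi/\kappa .
\]
\end{theorem}

\begin{proof}
(a) Fix an even function $g\in C_c^\infty(\RR)$ with $0\le g\le1$ and $g=1$ on $[-1,1]$, and put $g_A(x):=g(x/A)$. Given $\omega$, the colours of the labels that do not visit are independent of the record. Hence, by Jensen's and Doob's inequalities, for large $N$,
\begin{equation}\label{eq:cut}
\bigl\|\EE[N^{-1/2}S_T-\xi^N_0(g_A)\mid Y]\bigr\|_2^2\le\frac\chi N\sum_{|x|>AN}\PP(\tau_x\le T)\le\frac CA .
\end{equation}
Apply Theorem~\ref{th:filter}, with $h=0$, to $g_A-g_{A'}$ and to $g_A$. Together with (\ref{eq:cut}), this shows that $\Pi\xi_0(g_A)$ converges to some $\psi\in\calL$ as $A\to\infty$, and that
\[
N^{-1}\,\EE\bigl(\EE[S_T\mid Y]\bigr)^2\to\chi\,\|\psi\|^2 .
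\]
For every $h\in L^2(0,1)$,
\[
(\psi,L(h))=\lim_{A\to\infty}\int_0^1h(t)\,(\re^{t\Delta}g_A)(0)\,\rd t=\int_0^1h(t)\,\rd t .
\]
On the other hand, (\ref{eq:ip}) and (\ref{eq:pot}) give $(L(h_*),L(h))=\sqrt{\pi/2}\int_0^1h\,\rd t$. Thus $\psi=\sqrt{2/\pi}\,L(h_*)$ and $\|\psi\|^2=\kappa$. The claim now follows from (\ref{eq:J}).

(b) We have $\hat\rho_T-\rho=N^{-1/2}L^N(h_*)/\int_0^1h_*\,\rd t$, and $\Var L^N(h_*)\to\chi\sqrt{\pi/2}\int_0^1h_*\,\rd t$.

(c) Let $q$ be a smooth probability density, compactly supported in $(\rho-\varepsilon,\rho+\varepsilon)\cap(0,1)$, with $\int(q')^2/q<\infty$. For a model differentiable in quadratic mean, the van Trees inequality \cite{GS} states that
\[
\int\EE_{\rho'}(\tilde\rho_T-\rho')^2\,q(\rho')\,\rd\rho'\ge\Bigl(\int J_T\,q+\int(q')^2/q\Bigr)^{-1}.
\]
By part (a), the bound (\ref{eq:J}) and dominated convergence,
\[
T^{-1/2}\int J_T\,q\to\kappa\int\frac{q(\rho')}{\rho'(1-\rho')}\,\rd\rho' .
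\]
It remains to let $\varepsilon\to0$.
\end{proof}

\begin{remark}
The constant $\kappa$ does not depend on the size of the window. In units of $\chi/\sqrt T$, the optimal variance is $1/\kappa\approx0.740$, whereas the unweighted time average has variance $4/(3\sqrt\pi)\approx0.752$. An observer who could recognize returning labels would have the Fisher information $\EE K_T/\chi$, where $\EE K_T\sim4\sqrt{T/\pi}$. This corresponds to a variance of about $0.443$. By Theorem~\ref{th:fisher}, no part of this further gain can be recovered from the unlabelled record.
\end{remark}

\appendix
\section{Random walk estimates and negative correlation}
\renewcommand{\thesection}{A}

We use the following standard bounds for the walk $Z$ started from $0$ (see, e.g., \cite{LL}). For $t\ge0$ and $x\in\ZZ$,
\begin{equation}\label{eq:kernel}
\frac{c}{\sqrt{1+t}}\le p_t(0),\qquad p_t(x)\le\frac{C}{\sqrt{1+t}},\qquad|p_t(x+1)-p_t(x)|\le\frac{C}{1+t}.
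\end{equation}
For $1\le n\le s$,
\begin{equation}\label{eq:tail}
\PP\Bigl(\max_{t\le s}|Z_t|\ge n\Bigr)\le2\re^{-cn^2/s},\qquad
\EE(Z_s-n)^+\ge c\sqrt s\,\re^{-Cn^2/s}.
\end{equation}

The next lemma is Liggett's comparison inequality \cite[Proposition VIII.1.7]{Li}, with killing allowed. Fix a set of sites, possibly empty. Let $\tilde X^y$ be the walk $X^y$ sent to a cemetery state $\dagger$ when it first enters this set.

\begin{lemma}\label{lm:neg}
For any finite $A\subset\ZZ$, any $s\ge0$ and any $\varphi:\ZZ\cup\{\dagger\}\to[0,1]$,
\[
\EE\prod_{y\in A}\varphi(\tilde X^y_s)\le\prod_{y\in A}\EE\,\varphi(\tilde X^y_s).
\]
\end{lemma}

\begin{proof}
Put $h_t(x):=\EE\,\varphi(\tilde X^x_{s-t})$ and $h_t(\dagger):=\varphi(\dagger)$. For independent walks, $\prod_yh_t(\tilde X^y_t)$ would be a martingale. The generator of the stirred labels differs from that of independent walks only through pairs of living labels at adjacent sites $x,x'$. Each such pair adds to the drift of the product the term $-(h_t(x)-h_t(x'))^2$, multiplied by the remaining nonnegative factors. So the product is a supermartingale, and the claim follows by comparing $t=0$ with $t=s$.
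\end{proof}

In particular, let $Q:=\#\{y\in A: X^y_s\in B\}$ for arbitrary sets $A,B\subset\ZZ$ with $\EE Q<\infty$. Taking $\varphi=\exp(-\one_B)$ and exhausting $A$ by finite sets, we get $\EE\,\re^{-Q}\le\exp(-(1-\re^{-1})\,\EE Q)$. Hence
\begin{equation}\label{eq:chernoff}
\PP\bigl(Q\le\tfrac12\,\EE Q\bigr)\le\re^{-\EE Q/8}.
\end{equation}

\end{document}
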